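\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{\textbf{Stability and selection of bump solutions in the Keller--Segel model with volume exclusion}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long-time dynamics of the one-dimensional Keller--Segel model with quadratic diffusion and Neumann boundary conditions, for every mass and every chemosensitivity. The steady states form finitely many simplices. Every solution converges to a single steady state, exponentially fast unless the limit has a degenerate edge. Beyond the first bifurcation point, the Lyapunov stable steady states are exactly the two boundary half-bumps and the double boundary spikes in the interior of their one-parameter family. For generic initial data the limit consists of one or two boundary spikes.
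\end{abstract}

\section{Introduction and main results}

Cells that follow a chemical of their own making, but resist being compressed, are commonly modelled by a Keller--Segel system with porous medium diffusion. The pressure prevents blow-up and allows aggregates with sharp edges. In the whole space, steady states are radially decreasing \cite{CHVY}. On the line, local stability \cite{DFJ} and exponential convergence \cite{Deng} have been proved for certain smooth interaction kernels. On a bounded domain the walls can hold several aggregates apart, and there are continua of steady states.

We consider the problem
\begin{equation}\label{KS}
\left\{\begin{array}{ll}
u_t=(uu_x-\chi uv_x)_x,&x\in(0,L),\ t>0,\\
v_t=v_{xx}-v+u,&x\in(0,L),\ t>0,\\
uu_x=v_x=0,&x=0,L,\ t>0,
\end{array}\right.
\end{equation}
with $\chi>0$, in the phase space
\[
X=\Big\{z=(u,v)\in L^2(0,L)\times H^1(0,L):\ u,v\ge0,\ \int_0^Lu=M\Big\},\qquad M>0 .
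\]
We write $\|\cdot\|$ for the norm of $L^2\times H^1$, and put
\[
\mu=u-\chi v,\qquad \omega=\sqrt{\chi-1}\quad(\chi>1),\qquad \chi_k=1+\Big(\frac{k\pi}L\Big)^2,\qquad \bar z=\Big(\frac ML,\frac ML\Big).
\]
The free energy is
\[
E(u,v)=\frac12\int_0^L u^2-\chi\int_0^L uv+\frac\chi2\int_0^L(v_x^2+v^2).
\]
A \emph{steady state} is a pair $(u,v)\in X\cap(C^0\times C^2)$ such that $v''-v+u=0$, $v'(0)=v'(L)=0$, and $\mu$ is locally constant on $\{u>0\}$.

Steady states with vacuum were computed by Natalini, Ribot and Twarogowska \cite{NRT} and by Berthelin, Chiron and Ribot \cite{BCR}. The latter found continua of asymmetric multi-bump states and compared energies. Carrillo, Chen, Wang, Wang and Zhang \cite{CCWWZ} arranged these states in a bifurcation diagram with thresholds $\chi_k$. They listed all steady states for $\chi<\chi_2$, ordered the energies of the symmetric ones, and proved that $\bar z$ attracts every solution when $\chi<\chi_1$. Radial analogues are in \cite{CKW}. For $\chi>\chi_1$, the stability of the bumps and their basins of attraction were explored numerically in \cite{CCWWZ} and left open. These questions are the subject of this paper.

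We first describe the steady states. For $\chi>1$ and $p=\cosh g$ with $g\ge0$, let
\begin{equation}\label{lm}
l(p)=\frac{\pi-\arctan(\omega\tanh g)}{\omega},\qquad \Lambda(p)=l+g,\qquad m(p)=\frac{\chi}{\omega^2}\,(lp+\sinh g).
\end{equation}
The \emph{half-bump} with parameters $B>0$ and $p\geq 1$ is the following profile on the \emph{cell} $0\le y\le\Lambda(p)$:
\begin{equation}\label{half}
\left\{\begin{array}{lll}
u=\dfrac{\chi Bp}{\omega^2}\Big(1-\dfrac{\cos\omega y}{\cos\omega l}\Big),&v=Bp+\dfrac u\chi,&0\le y\le l,\\[3mm]
u=0,&v=B\cosh(\Lambda-y),&l\le y\le\Lambda .
\end{array}\right.
\end{equation}
Its mass is $Bm(p)$. We call $y=0$ its \emph{peak}, $y=l$ its \emph{edge} and $y=\Lambda$ its \emph{valley}.

Fill $[0,L]$ with $k$ half-bumps, joined alternately at peaks and at valleys. Use the same $B$ for all of them, and the same $p$ for two that share a peak. This produces bumps $i=1,\dots,n$ with parameters $p_i$. Each consists of $\nu_i=1$ half-bump (a \emph{boundary spike}) or $\nu_i=2$ half-bumps (an \emph{interior bump}). The constraints on length and mass are
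\begin{equation}\label{con}
\sum_i\nu_i\Lambda(p_i)=L,\qquad \sum_iM_i=M,\qquad\text{where } M_i=\nu_iBm(p_i).
\end{equation}
Let $\Sigma_k^+$, respectively $\Sigma_k^-$, be the set of these profiles for which $x=0$ is a peak, respectively a valley. A bump is \emph{regular} if $p_i>1$ and \emph{critical} if $p_i=1$. The edges of a critical bump are valleys, and $u$ vanishes to second order there. Finally, let $\mathcal C=\{\bar z\}$ if $\chi$ is not one of $\chi_1,\chi_2,\dots$, and let
\[
\mathcal C=\Big\{\bar z+\epsilon(\chi_k,1)\cos\frac{k\pi x}L:\ |\epsilon|\le\frac{M}{L\chi_k}\Big\}\qquad\text{if }\chi=\chi_k .
\]

\begin{theorem}[Steady states]\label{T1}
The set of steady states is the disjoint union of $\mathcal C$ and of the sets $\Sigma_k^\pm$ with $\chi_k<\chi$. In terms of the cell lengths, $\Sigma_k^+$ is a closed simplex of dimension $\lfloor k/2\rfloor$ and $\Sigma_k^-$ is a closed simplex of dimension $\lceil k/2\rceil-1$. If $\chi=\chi_k$, the sets $\Sigma_k^\pm$ reduce to the endpoints of $\mathcal C$. The energy equals $E(\bar z)$ on $\mathcal C$, and on $\Sigma_k^\pm$ it is
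\begin{equation}\label{En}
E=-\frac{\chi M^2}{2}\,\frac{\sum_i\nu_ip_im(p_i)}{\big(\sum_i\nu_im(p_i)\big)^2}.
\end{equation}
The set of minimizers of $E$ in $X$ is $\mathcal C$ if $\chi\le\chi_1$, and $\Sigma_1^+\cup\Sigma_1^-$ if $\chi>\chi_1$.
\end{theorem}

Theorem \ref{T1} is largely a reorganization of the computations in \cite{BCR,CCWWZ}, in coordinates suited to the dynamics. We write $\Sigma_1^\pm=\{z^\pm\}$. The segment $\Sigma_2^+$ consists of the double boundary spikes. It is parametrized by the position $L_0\in[\pi/\omega,L-\pi/\omega]$ of the valley. Our main results are the next three theorems.

\begin{theorem}[Convergence]\label{T2}
For every $\chi>0$ and every initial datum in $X$, the solution of \eqref{KS} converges in $C^0\times C^2$ to a steady state as $t\to\infty$. If the limit has no critical bump, the convergence is exponential.
\end{theorem}

A steady state $S$ is \emph{stable} if $\sup_{t\ge0}\|z(t)-S\|\to0$ as $z(0)\to S$ in $X$.

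\begin{theorem}[Stability]\label{T3}
If $\chi\le\chi_1$, every steady state is stable. If $\chi>\chi_1$, the stable steady states are exactly
\begin{enumerate}
\item the half-bumps $z^+$ and $z^-$, which are also asymptotically stable;
\item for $\chi>\chi_2$, the double boundary spikes with $\pi/\omega<L_0<L-\pi/\omega$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Generic behavior]\label{T4}
Let $\chi>\chi_1$. Outside a meagre subset of $X$, every initial datum gives a solution that converges to $z^+$, to $z^-$, or to a double boundary spike.
\end{theorem}

In particular, every state with an interior bump is unstable and has a meagre basin. For $\chi_1<\chi<\chi_2$, it was asked in \cite[Section 5.2]{CCWWZ} whether the basin of $\bar z$ is the set of symmetric data. It is strictly larger (Corollary \ref{cor}).

Stability is not decided by local minimality of the energy. In an asymmetric double spike, $\mu$ takes different values on the two spikes, so moving mass from the smaller spike to the larger one lowers $E$ to first order. The state is stable because the flow cannot carry out this transfer.

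Convergence to one equilibrium is usually derived from a {\L}ojasiewicz--Simon inequality. See \cite{FLP,IOY} for linear diffusion and \cite{Jiang} for a degenerate Keller--Segel system. To the extent that \cite{Jiang} applies to \eqref{KS}, the first sentence of Theorem \ref{T2} should be regarded as a new proof of that statement. Near states with vacuum we use two elementary facts instead. A regular bump cannot lose mass (Lemma \ref{trap}), and no other steady state in the same simplex has at least as much mass in every regular bump (Lemma \ref{rigid}).

Section 2 treats the steady states and Section 3 the evolution problem. Theorems \ref{T2}, \ref{T3} and \ref{T4} are proved in Sections 4, 5 and 6. Remark \ref{open} states what remains open.

\section{Bump Solutions and Their Energies}

From \eqref{lm} we get $dl/dg=-(1+\chi\sinh^2g)^{-1}$, and hence
\begin{equation}\label{mono}
\Lambda'(p)=\frac{\chi\sinh g}{1+\chi\sinh^2g},\qquad m'(p)=\frac\chi{\omega^2}\big(l+p\Lambda'(p)\big).
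\end{equation}
Thus $m$ is strictly increasing, and $\Lambda$ is an increasing bijection from $[1,\infty)$ onto $[\pi/\omega,\infty)$.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $(u,v)$ be a steady state. Then $v>0$ by the maximum principle. If $u>0$ on $[0,L]$, then $\mu$ and $v''+(\chi-1)v$ are constant, so $(u,v)\in\mathcal C$.

Suppose that $u$ has a zero, and let $J$ be a component of $\{u>0\}$. On $J$ we have $\mu=-c$, where $c>0$ is the value of $\chi v$ at an endpoint of $J$ where $u$ vanishes. Hence $u''=c-(\chi-1)u$ on $J$. Evaluating at a maximum point $x_*$ of $u$ shows that $\chi>1$ and
\[
u=c/\omega^2+A\cos\omega(x-x_*).
\]
Since $u$ reaches zero, $A\ge c/\omega^2$, and the first zero is at a distance $l\in(\frac\pi{2\omega},\frac\pi\omega]$ from $x_*$. If $J$ contains $0$ or $L$, the Neumann condition forces that point to be $x_*$. In particular there are finitely many components.

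Each component of $\{u=0\}$ is a closed interval, possibly a point. On it $v''=v>0$, with $v'\le0$ at the left end and $v'\ge0$ at the right end. So $v'$ has exactly one zero $x_0$ there, and $v=v(x_0)\cosh(x-x_0)$. The function $u$ is Lipschitz and $uu'=\chi uv'$, so $v^2-v'^2-u^2/\chi$ is constant on $[0,L]$. Therefore $v(x_0)=B$ is the same at all such points.

Let $g$ be the distance from an edge to the adjacent point $x_0$. Matching $v$ and $v'$ at the edge gives
\[
c=\chi B\cosh g,\qquad A\omega^2\cos\omega l=-c,\qquad A\omega\sin\omega l=\chi B\sinh g .
\]
These relations are equivalent to \eqref{lm}--\eqref{half}. The two halves of an interior bump share $c$, and hence $p$. So $(u,v)$ belongs to some $\Sigma_k^\pm$. Conversely, every element of $\Sigma_k^\pm$ is a steady state.

By \eqref{mono}, $\Sigma_k^\pm$ is parametrized homeomorphically by the lengths $\Lambda_i\ge\pi/\omega$ with $\sum\nu_i\Lambda_i=L$. The mass then determines $B$. This set is empty for $\chi<\chi_k$, a point for $\chi=\chi_k$, and a simplex of dimension $n-1$ for $\chi>\chi_k$. In the second case all bumps are critical, so $\mu$ is constant and the point is an endpoint of $\mathcal C$. The simplices are disjoint because $k$ and the sign can be read from $v$.

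At a steady state $E=\frac12\int u\mu$. On $\mathcal C$ we have $\mu=(1-\chi)M/L$, and on the $i$th bump $\mu=-\chi Bp_i$. This gives the stated energies.

Since $\int uv\le CM\|v\|_{H^1}$, the energy is coercive on $X$, and it has a minimizer. Minimizing in each variable separately gives $v''-v+u=0$ with Neumann conditions, and $u=(\chi v-c)_+$ for a single constant $c$. So a minimizer lies in $\mathcal C$, or it lies in some $\Sigma_k^\pm$ and has all $p_i$ equal. In the second case $k\Lambda(p)=L$ and
\[
E=E(\bar z)\,\frac{l+g}{l+\tanh g},\qquad E(\bar z)=-\frac{\omega^2M^2}{2L}<0 .
\]
The quotient equals $1$ at $g=0$. For $g>0$ its derivative has the sign of $\chi\cosh^2g\,(l+\tanh g)-\omega^2(l+g)$, which is positive. Hence $k=1$ gives the least energy, in agreement with the ordering in \cite{CCWWZ}.
\end{proof}

The sets in Theorem \ref{T1} are compact and finite in number, so they are the connected components of the set of steady states. From now on, a \emph{simplex} is a set $\Sigma_k^\pm$ with $\chi>\chi_k$. Each of its elements has at least one regular bump.

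\begin{lemma}\label{rigid}
Let $S$ and $S'$ lie in the same simplex. If $M_i'\ge M_i$ for every regular bump $i$ of $S$, then $S'=S$.
\end{lemma}

\begin{proof}
Suppose $B'\le B$. Then $p_i'\ge p_i$ for the regular bumps of $S$, and trivially for the critical ones. The length constraint in \eqref{con} gives $p_i'=p_i$ for all $i$, and the mass constraint gives $B'=B$.

Suppose $B'>B$. Then $M_i'>M_i$ for every critical bump of $S$. The total masses agree, so there is no critical bump and $M_i'=M_i$ for all $i$. Thus $p_i'<p_i$ for all $i$, which contradicts the length constraint.
\end{proof}

\section{Gradient-Flow Structure and Trapping of Mass}

A \emph{weak solution} is a nonnegative pair with $u\in L^\infty_tL^2\cap L^2_tH^1$ and $v\in L^\infty_tH^1\cap L^2_tH^2$ on bounded time intervals, which satisfies \eqref{KS} against test functions in $H^1$. Put
\[
U(x,t)=\int_0^xu(y,t)\,dy,\qquad D=\int_0^Lu\mu_x^2+\chi\int_0^Lv_t^2 ,
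\]
so that $U_t=u\mu_x$. We call a datum \emph{smooth} if both components are $C^\infty$, strictly positive, and constant near $0$ and near $L$. Smooth data are dense in $X$.

Well-posedness is known in closely related settings, see \cite{CLM}. We include a proof of the form that we need.

\begin{proposition}\label{wp}
For every $z_0\in X$ there is a unique global weak solution, and the following hold.
\begin{enumerate}
\item[(a)] The map $(t,z_0)\mapsto z(t)$ is continuous from $[0,\infty)\times X$ to $X$, and
\[
E(z(t))+\int_s^tD\le E(z(s))\qquad\text{for }0\le s\le t.
\]
\item[(b)] For $R,\tau>0$ and $q<\infty$ there is $C$ such that $\|u(t)\|_{W^{1,q}}+\|v(t)\|_{C^{2,1/4}}\le C$ whenever $\|z_0\|\le R$ and $t\ge\tau$.
\item[(c)] Smooth data give smooth, strictly positive solutions.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Estimates.} For smooth data there is a classical solution, which continues as long as $u$ stays positive and $z$ stays bounded \cite{Amann}. It satisfies $\frac d{dt}E=-D$. So $\|z(t)\|$ and $\int D\,dt$ are bounded in terms of $R$. Integration by parts gives
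\[
\frac{dD}{dt}=-2\int u^2\mu_{xx}^2-2\chi\|v_t\|_{H^1}^2+2\chi\int uv_{xx}\mu_x^2-4\chi\int u\mu_xv_{xt}.
\]
Here $v_{xx}\le v_t+v\le C(1+\|v_t\|_{H^1})$. Also
\[
\|(u^{3/2})_x\|_2^2\le C(D+\|v_x\|_\infty^2)\le C(1+D),
\]
so $\|u\|_\infty\le C(1+D)$. Young's inequality yields $D'\le C(1+D)D$. As $D$ is integrable, $D(t)\le CD(s)$ for $s\le t\le s+1$, and therefore $D(t)\le C(1+1/t)$.

Thus, for $t\ge\tau$, $u$ is bounded in $C^{1/3}$, and heat semigroup estimates bound $v$ in $C^{2,1/4}$. By the maximum principle $\min u$ decays at most exponentially. This proves global existence and (c).

For even $q$, multiply the equation for $u_x$ by $u_x^{q-1}$. Since $u$ and $v_{xx}$ are bounded for $t\geq\tau$,
\[
\frac d{dt}\int u_x^q\le-c\int uu_x^{q-2}u_{xx}^2+C\Big(1+\int u_x^q\Big).
\]
The identity $\int u_x^{q+2}=-(q+1)\int uu_x^qu_{xx}$ gives $\int u_x^{q+2}\le C\int uu_x^{q-2}u_{xx}^2$. So $y=\int u_x^q$ satisfies $y'\le-cy^{1+2/q}+C$, and (b) follows.

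Finally, the identity $\frac d{dt}\int u\log u=-\int u_x^2+\chi\int u_xv_x$ bounds $u$ in $L^2(0,T;H^1)$. Approximation by smooth data now gives a weak solution satisfying (b) and the energy inequality.

\emph{Uniqueness and continuity.} Every weak solution satisfies
\[
\|v_{xx}(t)\|_\infty\le Ct^{-3/4}\|v(0)\|_{H^1}+C\int_0^t(t-s)^{-3/4}\|u(s)\|_{H^1}\,ds
\]
on bounded time intervals, so $v_{xx}\in L^1_tL^\infty$. For two solutions, $Z=U_1-U_2$ and $w=v_1-v_2$ solve
\begin{equation}\label{lin}
Z_t=(aZ_x)_x-bZ_x-\chi aw_x,\qquad w_t=w_{xx}-w+Z_x,\qquad Z=w_x=0\ \text{ at }x=0,L,
\end{equation}
where $a=\frac12(u_1+u_2)$ and $b=\frac\chi2(v_1+v_2)_x$. Testing with $Z$ and $w$ gives
\begin{equation}\label{L2}
\frac d{dt}\big(\|Z\|_2^2+\|w\|_2^2\big)+\int(aZ_x^2+w_x^2)\le C\big(1+\|b_x\|_\infty+\|a\|_\infty^2\big)\|Z\|_2^2 .
\end{equation}
The coefficient is integrable in time. This gives uniqueness and, with (b), continuity at positive times.

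If $t_j\to0$ and $z_j(0)\to z_0$, then $z_j(t_j)\rightharpoonup z_0$, because $U_t$ and $v_t$ are bounded in $L^2_tL^1$. Moreover $\limsup E(z_j(t_j))\le E(z_0)$. Since $\int uv$ is weakly continuous, the convergence is strong.
\end{proof}

We record three consequences.

First, by (b) and interpolation, for $t\geq\tau$ the $C^0\times C^2$ distance from a solution to a steady state, or to another solution, is bounded by a power of the $L^2$ distance between the pairs $(U,v)$. Also,
\begin{equation}\label{length}
\|U(t)-U(s)\|_2+\|v(t)-v(s)\|_2\le C\big(E(z(s))-E(z(t))\big)^{1/2},\qquad 1\le s\le t\le s+1 .
\end{equation}

Second, by LaSalle's principle, the set of limit points of a solution as $t\to\infty$ is nonempty, compact and connected, and it consists of steady states.

Third, for a steady state $S=(u_S,v_S)$, Duhamel's formula gives
\begin{equation}\label{duh}
\|v(t)-v_S\|_{C^1}\le C\|v(0)-v_S\|_{C^1}+C\sup_{s\le t}\|u(s)-u_S\|_2
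\end{equation}
if $v(0)\in C^1$ satisfies the Neumann conditions. We write $\|z\|_*=\|u\|_2+\|v\|_{C^1}$.

Let $S$ lie in a simplex, and let $x_i$ be the peak of a regular bump, with $l_i$ and $g_i>0$ as in \eqref{lm}. Put
\[
K_i=\{x\in[0,L]:|x-x_i|\le l_i+\tfrac13g_i\},\qquad K_i'=\{x\in[0,L]:|x-x_i|\le l_i+\tfrac23g_i\}.
\]
For a steady state $S'$ close to $S$, both sets carry exactly the mass $M_i'$. The next lemma uses comparison for the mass function, a device familiar from \cite{KY}.

\begin{lemma}\label{trap}
There is $r>0$ such that, if $\|z(t)-S\|_*\le r$ on $[t_0,t_1]$, then for every regular bump $i$ of $S$,
\[
\int_{K_i'}u(t_1)\ge\int_{K_i}u(t_0).
\]
\end{lemma}

\begin{proof}
Let $\alpha<\beta$ be the left endpoints of $K_i'$ and $K_i$. (There is nothing to prove on this side if $x_i=0$.) Choose $\kappa>0$ with $\chi v_S'\ge2\kappa$ on $[\alpha,\beta]$, and set
\[
\tilde U(x)=U(\beta,t_0)+\frac\kappa2(x-\alpha)_+^2,\qquad \tilde u=\tilde U'.
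\]
If $r$ is small, then $\chi v_x\ge\kappa$ on $[\alpha,\beta]$ and $U(\beta,t)\le\tilde U(\beta)$ for $t\in[t_0,t_1]$. Hence $\tilde u(\tilde u'-\chi v_x)\le0$ on $[0,\beta]$, and $Z=U-\tilde U$ satisfies
\[
Z_t\le\tfrac12\big((u+\tilde u)Z_x\big)_x-\chi v_xZ_x .
\]
The function $Z_+$ vanishes at $x=0$, at $x=\beta$, and at $t=t_0$. Testing with it gives
\[
\frac d{dt}\int_0^\beta Z_+^2\le\chi\|v_{xx}\|_\infty\int_0^\beta Z_+^2,
\]
so $Z\le0$. In particular $U(\alpha,t_1)\le U(\beta,t_0)$. The reflected argument bounds the mass to the right of $K_i'$ at time $t_1$ by the mass to the right of $K_i$ at time $t_0$.
\end{proof}

\section{Convergence to a Steady State}

\subsection{Identification of the limit}

Near strictly positive states the classical {\L}ojasiewicz argument applies.

\begin{lemma}\label{pos}
Let $S\in\mathcal C$ be strictly positive and let $\epsilon>0$. If $z(0)$ is close enough to $S$ and $E(z(t))\ge E(S)$ for all $t$, then $z(t)$ stays within $\epsilon$ of $S$ and converges exponentially in $C^0\times C^2$.
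\end{lemma}

\begin{proof}
Write $z-S=(\rho,w)$ and $f=\rho-\chi w$. Let $\hat f_j$ and $\hat w_j$ be the coefficients in the orthonormal cosine basis. Since $\mu_S$ is constant, $\mathcal H=E(z)-E(S)$ satisfies
\[
2\mathcal H=\chi\hat w_0^2+\sum_{j\ge1}\big(\hat f_j^2+\chi(\chi_j-\chi)\hat w_j^2\big).
\]
The coefficients of $v_t$ are $-\hat w_0$ and $\hat f_j+(\chi-\chi_j)\hat w_j$ for $j\geq1$. Moreover $f_x=\mu_x$. The nonzero numbers $|\chi_j-\chi|$ are bounded away from $0$. Hence $\mathcal H\le CD$ as long as $u\ge\frac12\min u_S$.

By Proposition \ref{wp}, $z$ is close to $S$ on $[0,1]$, and $z(1)$ is close to $S$ in $C^0\times C^2$. From then on, while the lower bound on $u$ holds, $\mathcal H$ decays exponentially. By \eqref{length}, $(U,v)$ then moves by at most $C\mathcal H(1)^{1/2}$ in $L^2$. This is small, so the lower bound never fails. The conclusion follows from \eqref{length} and interpolation.
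\end{proof}

\begin{proof}[Proof of convergence in Theorem \ref{T2}]
Let $\Omega$ be the set of limit points. Being connected, it lies in $\mathcal C$ or in one simplex.

Suppose $\Omega\subset\mathcal C$. Then either $\Omega$ is a single endpoint of $\mathcal C$, or it contains a strictly positive state. In the second case Lemma \ref{pos}, applied from a suitable large time, gives exponential convergence.

Suppose that $\Omega$ lies in a simplex, and fix $S\in\Omega$. If $z(t)$ does not converge to $S$, then for every small $r>0$ there are times $s_j<t_j$, with $s_j\to\infty$, such that
\[
z(s_j)\to S,\qquad \|z(t)-S\|_*\le r\ \text{ on }[s_j,t_j],\qquad \|z(t_j)-S\|_*=r .
\]
Along a subsequence $z(t_j)\to S'\in\Omega$, with $\|S'-S\|_*=r$. Lemma \ref{trap} gives $M_i'\ge M_i$ for every regular bump of $S$. Then $S'=S$ by Lemma \ref{rigid}, a contradiction.
\end{proof}

\subsection{The exponential rate}

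It remains to treat a limit $S$ that lies in a simplex and has only regular bumps. Let $I_i$ be the union of the cells of the $i$th bump, and let $x_i$ be its peak. Throughout this subsection $t$ is large.

\medskip\noindent\emph{Step 1: the valleys empty exponentially fast.}
Choose $\epsilon>0$ so that $u_S=0$ within distance $2\epsilon$ of each valley $x_0$. Let $N$ and $N'$ be the closed neighborhoods of $x_0$ in $[0,L]$ of radii $\epsilon$ and $2\epsilon$. Put $\kappa=\chi B/4$. There is $T$ such that, for $t\ge T$,
\[
u\le\kappa\epsilon^2\ \text{ and }\ \chi v_{xx}\ge3\kappa\ \text{ on }N',\qquad \chi v_x\operatorname{sgn}(x-x_0)\ge2\kappa\operatorname{dist}(x,N)\ \text{ on }N'\setminus N .
\]
Then $\tilde u=\kappa\epsilon^2e^{-\kappa(t-T)}+\kappa\operatorname{dist}(x,N)^2$ satisfies on $N'$
\[
\tilde u_t-(\tilde u\tilde u_x-\chi\tilde uv_x)_x=\tilde u_t+\tilde u(\chi v_{xx}-\tilde u_{xx})+\tilde u_x(\chi v_x-\tilde u_x)\ge0 .
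\]
So $y=u-\tilde u$ obeys $y_t\le(uy_x+y\tilde u_x-\chi yv_x)_x$. It is nonpositive at $t=T$ and at $|x-x_0|=2\epsilon$. Testing with $y_+$ gives
\[
\frac d{dt}\int_{N'}y_+^2\le\int_{N'}(\tilde u_{xx}-\chi v_{xx})y_+^2\le0 .
\]
Therefore $u\le Ce^{-\kappa t}$ on $N$.

Now use $\frac d{dt}\int u\phi=\int(\frac12u^2\phi''+\chi uv_x\phi')$, where $\phi$ is a smooth cutoff of $I_i$ that varies only inside the sets $N$. Integrating from $t$ to $\infty$, we obtain
\begin{equation}\label{mass}
\Big|\int_{I_i}u(t)-M_i\Big|\le Ce^{-\kappa t}.
\end{equation}

\medskip\noindent\emph{Step 2: an inequality of Hardy type.}
Let $c_i=-\mu(x_i,t)$, and put $h=\chi v-c_i$ on $I_i$. Then $h$ converges uniformly to $h_S=\chi(v_S-Bp_i)$, and $u_S=(h_S)_+$. With $\eta^2=D+e^{-\kappa t}$, we claim that for almost every large $t$,
\begin{equation}\label{hardy}
\int_0^L\big[(u-h_+)^2+uh_-\big]\le C\eta^2 .
\end{equation}
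On the sets $N$ we have $h<0$, and Step 1 applies. Consider the rest of one cell, written as $[0,y_2]$ with the peak at $0$. Fix $y_1>0$ inside the bump. For some $c>0$ we have $u,h\ge c$ on $[0,y_1]$ and $h_x\le-c$ on $[y_1,y_2]$.

The function $f=u-h$ satisfies $f(0)=0$ and $f_x=\mu_x$. So $f^2\le CD$ on $[0,y_1]$, which settles that interval. On $[y_1,y_2]$ we treat the two signs of $f$ separately.

Let $e=uf_+^2/(u+f_+)$, with $e=0$ when $u=f_+=0$. The function $\Psi(u,f)=ue$ is $C^1$, and
\[
\Psi_u\ge e,\qquad 0\le\Psi_u+\Psi_f\le2uf_+ .
\]
Since $u_x=f_x+h_x$, we get $\Psi(u,f)_x\le-ce+2uf_+|f_x|$. Also $uf_+^2\le Ce$, and $\Psi\le CD$ at $y_1$. Integrating over $[y_1,y_2]$ gives
\[
c\int e\le CD+C\sqrt D\Big(\int e\Big)^{1/2},
\]
so $\int e\le CD$. Where $f\ge0$, the integrand of \eqref{hardy} is at most $2f\min(u,f)\le4e$.

Where $f<0$, that integrand is $f_-^2$, and $f_-\le h_+$. Put $\theta=\min(f_-,h_+/2)$, so that $f_-\le2\theta$. Almost everywhere,
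\[
(h_+\theta^2)_x\le-c\theta^2+4u\theta|f_x| .
\]
Indeed, $\theta_x<0$ where $\theta=h/2>0$, while $u>h/2$ where $0<\theta<h/2$. Integrating as before gives $\int\theta^2\le CD$. This proves \eqref{hardy}.

\medskip\noindent\emph{Step 3: distance to $S$.}
We show that, when $\eta$ is small,
\begin{equation}\label{dist}
\|z-S\|_*+\|h-h_S\|_\infty\le C\eta .
\end{equation}
On $I_i$ we have $v_{xx}=v-(\chi v-c_i)_++F$, where $F=v_t-(u-h_+)$. By \eqref{hardy}, $\|F\|_2\le C\eta$.

Let $\tilde v$ solve the same ordinary differential equation with $F=0$, $\tilde v(0)=v(0)$ and $\tilde v'(0)=0$. Continue it slightly beyond $L$, using the last constant $c_n$. Gronwall's lemma gives $\|\tilde v-v\|_{C^1[0,L]}\le C\eta$. By its equation, $\tilde v$ is then $C^2$-close to $v_S$. All critical points of $v_S$ are nondegenerate, so $\tilde v'$ vanishes at some $\tilde L=L+O(\eta)$.

The function $\tilde u=(\chi\tilde v-c_i)_+$ vanishes near the valleys and is therefore continuous. Thus $(\tilde u,\tilde v)$ is a steady state on $[0,\tilde L]$ with the same sequence of peaks and valleys as $S$. Its parameters $(\tilde B,\tilde p)$ are close to $(B,p)$. By \eqref{mass} and \eqref{hardy}, its bump masses are $M_i+O(\eta)$.

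The map
\[
(B,p)\mapsto\Big(\nu_1Bm(p_1),\dots,\nu_nBm(p_n),\sum_i\nu_i\Lambda(p_i)\Big)
\]
has an invertible differential. Indeed, a vector in its kernel satisfies $\delta p_i=-m(p_i)\delta B/(Bm'(p_i))$, and then $\Lambda'(p_i)>0$ forces $\delta B=0$. Hence $|\tilde B-B|+|\tilde p-p|\le C\eta$.

Both $c_i=\chi\tilde B\tilde p_i$ and $\tilde v(0)$ are smooth functions of these parameters. A second application of Gronwall's lemma gives $\|\tilde v-v_S\|_{C^1}\le C\eta$. Together with \eqref{hardy}, this proves \eqref{dist}.

\medskip\noindent\emph{Step 4: conclusion.}
The energy is a quadratic form, and $\mu_S=(h_S)_--\chi Bp_i$ on $I_i$. Therefore
\[
\mathcal H:=E(z)-E(S)=E(z-S)+\int u(h_S)_--\chi B\sum_ip_i\Big(\int_{I_i}u-M_i\Big).
\]
According to whether or not $(h_S)_-\ge2\|h-h_S\|_\infty$, we find
\[
u(h_S)_-\le2uh_-+2\|h-h_S\|_\infty|u-u_S| .
\]
So \eqref{mass}, \eqref{hardy} and \eqref{dist} give $\mathcal H\le C(D+e^{-\kappa t})$. If $\eta$ is not small, this inequality is trivial. Since $\mathcal H\ge0$ and $\mathcal H'\le-D$ in distributions, $\mathcal H$ decays exponentially. Now \eqref{length} and interpolation complete the proof of Theorem \ref{T2}. \qed

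\section{Stability of Bump Solutions}

In this section we prove Theorem \ref{T3}.

\subsection{Stable states}

Let $\chi\le\chi_1$. Then $\mathcal C$ is the set of minimizers of $E$, and its strictly positive elements are stable by Lemma \ref{pos}.

Let $S$ be an endpoint of $\mathcal C$ at $\chi=\chi_1$, let $z_j(0)\to S$, and fix a small $r>0$. Suppose that $\|z_j(t)-S\|$ first reaches $r$ at time $t_j$. Then $t_j\to\infty$ by Proposition \ref{wp}(a). Along a subsequence, $z_j(t_j)$ converges to a minimizer $S'$ at distance $r$ from $S$. This state is strictly positive, hence stable. So $z_j$ stays within $2r$ of $S$ for large $j$, and $S$ is stable.

Now let $\chi>\chi_2$, and let $S$ be a double boundary spike with $\pi/\omega<L_0<L-\pi/\omega$. Both bumps are regular. If $S$ is not stable, Proposition \ref{wp} provides, for every small $r>0$, solutions with $z_j(0)\to S$ and times $t_j>1$ such that
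\[
\|z_j(t)-S\|_*\le r\ \text{ on }[1,t_j],\qquad \|z_j(t_j)-S\|_*=r .
\]
Along a subsequence $z_j(t_j)\to z^*=(u^*,v^*)$, with $\|z^*-S\|_*=r$ and $E(z^*)\le E(S)$. Lemma \ref{trap} gives $\int_{K_i'}u^*\ge M_i$ for $i=1,2$. Since $M_1+M_2=M$, the masses of $u^*$ in $(0,L_0)$ and $(L_0,L)$ are exactly $M_1$ and $M_2$.

The energy is the sum of the energies of these two intervals, and both are longer than $\pi/\omega$. By Theorem \ref{T1}, applied to each interval, the restriction of $S$ is one of the two minimizers with its mass. So the restrictions of $z^*$ are minimizers as well. For small $r$ this forces $z^*=S$, a contradiction.

For $S=z^\pm$ and $\chi>\chi_1$, the same argument works on the whole interval, without Lemma \ref{trap}. These states are isolated, so Theorem \ref{T2} makes them asymptotically stable.

\subsection{Unstable states}

Let $\chi>\chi_1$, and suppose that some other steady state $S$ is stable. By Theorem \ref{T2}, a solution starting near $S$ converges to a nearby steady state $S'$ in the same component. There are three cases.

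\medskip\noindent\emph{Case 1: $S\in\mathcal C$.}
Since $\mu_S$ is constant,
\[
E\big(S+s(z^+-S)\big)=E(S)+s^2\big(E(z^+)-E(S)\big)<E(S),\qquad 0<s\le1 .
\]
Starting from these data with small $s$, we get $E(S')<E(S)$. But $E$ is constant on $\mathcal C$.

\medskip\noindent\emph{Case 2: $S$ lies in a simplex and has a critical bump.}
Take $v(0)=v_S$. Obtain $u(0)$ from $u_S$ by scaling a critical bump slightly down and a regular bump slightly up, preserving the total mass. By stability and \eqref{duh}, Lemma \ref{trap} applies on $[0,\infty)$. So $M_i'\ge M_i$ for all regular bumps of $S$, with one strict inequality. This contradicts Lemma \ref{rigid}.

\medskip\noindent\emph{Case 3: all bumps of $S$ are regular, and one is an interior bump.}
Let $u^s$ be obtained by translating this bump by a small amount $s$. Let $v^s(x)=\int G(x,y)u^s(y)\,dy$, where
\[
G(x,y)=\frac{\cosh(L-|x-y|)+\cosh(L-x-y)}{2\sinh L}
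\]
is the Neumann Green's function. Then
\[
E(u^s,v^s)=\frac12\int u_S^2-\frac\chi2\iint G(x,y)u^s(x)u^s(y)\,dx\,dy .
\]
The translated bump stays disjoint from the others, so its interaction with them is convex in $s$. Its interaction with itself is strictly convex in $s$, because of the term $\cosh(L-x-y-2s)$. Thus the energy is strictly concave in $s$, and $E(u^s,v^s)<E(S)$ for arbitrarily small $s$.

Start from such a datum. Lemma \ref{trap} gives $M_i'\ge M_i$ for all $i$, so $S'=S$ by Lemma \ref{rigid}. This contradicts $E(S')<E(S)$ and completes the proof of Theorem \ref{T3}. \qed

\section{Generic Formation of Boundary Spikes}

Let $\chi>\chi_1$. A steady state that is not covered by the conclusion of Theorem \ref{T4} is strictly positive or has an interior bump. Fix such a state $S$. Put $b_S=\chi v_S'$ and $P=\{x\in[0,L]:u_S(x)>0\}$, so that $b_S=u_S'$ on $P$.

We follow the classical scheme of combining an invariant cone with backward uniqueness, see \cite{Henry}. Because of the vacuum, we cannot rely on differentiability of the flow at $S$. We work instead with the exact equation \eqref{lin} for differences, and use a weak perturbation argument in the spirit of \cite{KL}.

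\subsection{The linearized problem}

Let $q\ge4$ be an even integer, to be fixed later. Let $Y=L^q\times L^q$, with $\|d\|_Y=\|Z\|_q+\|w\|_q$ for $d=(Z,w)$.

Consider \eqref{lin} with $a\ge0$ bounded in $W^{1,q}$ and with $|b_x|\le\beta:=\|b_S'\|_\infty+1$. Testing with $Z^{q-1}$ gives
\[
\frac1q\frac d{dt}\int Z^q=-(q-1)\int aZ^{q-2}Z_x^2+\frac1q\int b_xZ^q+\chi\int w\,(aZ^{q-1})_x .
\]
H\"older's and Young's inequalities then yield
\begin{equation}\label{LY}
\|Z(t)\|_q^2\le e^{2\gamma t}\|Z(0)\|_q^2+C_0\int_0^te^{2\gamma(t-s)}\|w(s)\|_\infty^2\,ds,\qquad\gamma=\frac{2\beta}q .
\end{equation}
The constant $C_0$ depends on $q$ and on the bound for $a$. On bounded time intervals, the heat semigroup gives
\begin{equation}\label{heat}
\|w(t)\|_\infty\le Ct^{-\frac1{2q}}\|w(0)\|_q+C\int_0^t(t-s)^{-\frac12-\frac1{2q}}\|Z(s)\|_q\,ds,
\end{equation}
and similar bounds for $\|w(t)\|_q$ and $\|w(t)\|_{C^{1/2}}$.

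Together with \eqref{L2}, these estimates show that if $d(0)$ is bounded in $Y$, then:
\begin{itemize}
\item $d$ is bounded in $L^\infty(0,T;Y)$, and $\sqrt a\,Z_x$ and $w_x$ are bounded in $L^2_{t,x}$;
\item $w$ ranges in a precompact subset of $L^2(0,T;C^0)$, and $w(T)$ in a precompact subset of $C^0$.
\end{itemize}

We now define solutions for the limiting coefficients $(a,b)=(u_S,b_S)$. We require that $d$ is weakly continuous in $Y$, that $w\in L^2_tH^1$ solves its equation weakly, and that $\sqrt{u_S}Z_x\in L^2((0,T)\times P)$. We also require that $Z=0$ on $P\cap\{0,L\}$, and that
\begin{equation}\label{limit}
Z_t=F_x+b_S'Z-\chi u_Sw_x,\qquad F=u_SZ_x-b_SZ,
\end{equation}
in distributions. Here $u_SZ_x$ is understood to be $0$ outside $P$.

\begin{lemma}\label{semi}
For each $d^*\in Y$ the limiting problem has a unique solution $\mathcal T(t)d^*$, and it satisfies \eqref{LY} and \eqref{heat}.

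Suppose that $d_j$ solves \eqref{lin} with coefficients as above, that $(a_j,b_j)\to(u_S,b_S)$ in $C^0\times C^1$ uniformly in time, and that $d_j(0)\rightharpoonup d^*$. Then $d_j(t)\rightharpoonup\mathcal T(t)d^*$ for every $t$. The second components converge strongly in $L^2(0,T;C^0)$, and in $C^0$ at each positive time.
\end{lemma}

\begin{proof}
The bounds above give a convergent subsequence of $d_j$. On compact subsets of $P$, the derivatives $Z_{j,x}$ converge weakly. On $\{u_S\le\epsilon\}$, the $L^2$ norm of $a_jZ_{j,x}$ is at most $C\sqrt{\epsilon+o(1)}$. So the limit solves \eqref{limit}. Taking $a_j=u_S+1/j$, $b_j=b_S$ and smooth approximations of $d^*$ gives existence.

It remains to prove uniqueness. Let the initial datum be zero. Replacing $d$ by its time primitive, we may assume $Z_t\in L^\infty_tL^2$. Then $F\in H^1(0,L)$ for almost every $t$.

On a compact interval containing no edge or valley, $Z$ belongs to $H^1$. (In the vacuum, $Z=-F/b_S$.) On such an interval,
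\[
\int F_xZ=[\Gamma]-\int u_SZ_x^2-\frac12\int b_S'Z^2,\qquad \Gamma=FZ+\frac12b_SZ^2 .
\]
We check that the boundary terms disappear when these intervals exhaust $(0,L)$.
\begin{itemize}
\item On $P\cap\{0,L\}$ we have $Z=0$, so $\Gamma=0$.
\item Near a valley $x_0$ we have $|\Gamma|\le C|x-x_0|\big(|\sqrt{u_S}Z_x||Z|+Z^2\big)$. The last factor is integrable, so $\Gamma\to0$ along a sequence on each side.
\item At an edge $x_0$ that is not a valley, $b_S(x_0)\ne0$. On the vacuum side, $Z=-F/b_S$. On the other side, $(Z/u_S)_x=F/u_S^2$, and l'H\^opital's rule gives $Z\to-F(x_0)/b_S(x_0)$. So $\Gamma$ is continuous at $x_0$.
\end{itemize}
Thus $\int_0^LF_xZ\le C\|Z\|_2^2$. As in \eqref{L2}, it follows that $d=0$.
\end{proof}

\begin{lemma}\label{eig}
There are $\sigma>0$ and a nonzero $d\in H^1\times H^1$, both independent of $q$, such that $\mathcal T(t)d=e^{\sigma t}d$.
\end{lemma}

\begin{proof}
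Consider pairs $(\Phi,w)\in H^1_0\times H^1$ with $\Phi=0$ outside $P$, and define
\[
Q=2E(\Phi',w)=\|\Phi'-\chi w\|_2^2+\chi\|w'\|_2^2-\chi\omega^2\|w\|_2^2,\qquad \mathcal N=\int_P\frac{\Phi^2}{u_S}+\chi\int w^2 .
\]
We first show that $Q$ takes a negative value on a pair with $\mathcal N<\infty$. If $S$ is strictly positive, take $(\Phi',w)=(\chi,1)\cos(\pi x/L)$. Then $Q=\chi(\chi_1-\chi)L/2<0$.

Otherwise, let $I$ be the union of the two cells of an interior bump, and take $(\Phi,w)=(u_S,v_S')\mathbf 1_I$. Since $\int_I(v_S''^2+v_S'^2)=\int_Iu_S'v_S'$, we get
\[
Q=\int_Iu_S'(u_S'-\chi v_S')=0 .
\]
If $w$ minimized $Q(\Phi,\cdot)$, it would be $C^1$ with $w'(0)=w'(L)=0$. But $w'$ tends to $B\ne0$ at the ends of $I$ from inside, and it vanishes outside $I$. So a change of $w$ makes $Q$ negative.

By the direct method, $Q$ attains a minimum $-\sigma<0$ on $\{\mathcal N\le1\}$. The minimizer satisfies
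\[
\sigma\Phi=u_S(\Phi''-\chi w')\ \text{ on }P,\qquad \sigma w=w''-w+\Phi',\qquad w'(0)=w'(L)=0 .
\]
On $P$, the function $F=u_S\Phi'-b_S\Phi$ has the bounded derivative $u_S\Phi''-b_S'\Phi$. So it has a limit at each edge. This limit is zero, since $\Phi'\in L^2$ while $1/u_S$ is not square integrable near an edge. Hence $e^{\sigma t}(\Phi,w)$ solves \eqref{limit} on all of $(0,L)$.
\end{proof}

Fix $q$ so large that $\gamma<\sigma$, and write $\mathcal T=\mathcal T(1)$. By \eqref{LY} and the compactness of $w$, the image of the unit ball under $\mathcal T^n$ is covered by finitely many balls of radius $3e^{\gamma n}$. Nussbaum's formula \cite{Nuss} states that the essential spectral radius is the limit of the $n$th roots of the least such radii. So the spectrum of $\mathcal T$ in $\{|\zeta|>e^\gamma\}$ consists of isolated eigenvalues of finite algebraic multiplicity.

Choose $e^\gamma<\lambda_-<\lambda_+<e^\sigma$ so that the annulus $\lambda_-\le|\zeta|\le\lambda_+$ contains no spectrum. Let $\Pi$ be the spectral projection for $|\zeta|>\lambda_+$. It is nonzero and has finite rank, and
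\begin{equation}\label{dich}
\|\mathcal T^j(1-\Pi)d\|_Y\le C\lambda_-^j\|d\|_Y,\qquad \|\mathcal T^j\Pi d\|_Y\le C\lambda_+^{j-n}\|\mathcal T^n\Pi d\|_Y\qquad(0\le j\le n).
\end{equation}

\subsection{An invariant cone}

\begin{lemma}\label{cone}
There are $A>1$, $n\in\mathbb N$ and $r>0$ with the following property. Suppose that two solutions of \eqref{KS} stay within distance $r$ of $S$ on $[t-1,t+n]$, and put $d=(U_1-U_2,v_1-v_2)$. If $\|d(t)\|_Y<A\|\Pi d(t)\|_Y$, then
\[
\|d(t+n)\|_Y<A\|\Pi d(t+n)\|_Y\qquad\text{and}\qquad\|\Pi d(t+n)\|_Y\ge2\|\Pi d(t)\|_Y .
\]
\end{lemma}

\begin{proof}
Let $\|d^*\|_Y\le1$, and let $w^*(s)$ be the second component of $\mathcal T(s)d^*$. By \eqref{heat}, $\|w^*(s)\|_\infty\le Cs^{-1/(2q)}$ for $s\le1$, and $\|w^*(s)\|_\infty\le C\|\mathcal T^jd^*\|_Y$ for $j+1\le s\le j+2$. Summing geometric series with \eqref{dich}, we obtain
\begin{equation}\label{R}
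\Big(e^{2\gamma n}+C_0\int_0^ne^{2\gamma(n-s)}\|w^*(s)\|_\infty^2\,ds\Big)^{1/2}+\|w^*(n)\|_q\le C_1\big(\lambda_-^n+\|\mathcal T^n\Pi d^*\|_Y\big),
\end{equation}
where $C_1\ge1$ does not depend on $n$. Put $A=2C_1$. By \eqref{dich}, we can fix $n$ such that
\begin{equation}\label{grow}
\|\mathcal T^n\Pi d^*\|_Y>\max\{\lambda_-^n,\,2\|\Pi d^*\|_Y\}\qquad\text{whenever }\|\Pi d^*\|_Y\ge1/A .
\end{equation}

Suppose that the lemma fails for $r=1/j$, for every $j$. Shift time so that $t=0$, and normalize the differences by $\|d_j(0)\|_Y=1$. By Proposition \ref{wp}(b) and interpolation, their coefficients in \eqref{lin} satisfy the hypotheses of Lemma \ref{semi} on $[0,n]$.

Pass to a subsequence with $d_j(0)\rightharpoonup d^*$. Since $\Pi$ has finite rank,
\[
\Pi d_j(0)\to\Pi d^*,\qquad \Pi d_j(n)\to\mathcal T^n\Pi d^*,\qquad \|\Pi d^*\|_Y\ge1/A .
\]
By \eqref{LY} and the strong convergence of $w_j$, the quantity $\limsup\|d_j(n)\|_Y$ is at most the left side of \eqref{R}. By \eqref{grow}, this is less than $A\|\mathcal T^n\Pi d^*\|_Y$. So both conclusions hold for large $j$, a contradiction.
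\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Take $r=r(S)$ from Lemma \ref{cone}. For an integer $T\ge2$, let
\[
W(S,T)=\{z_0\in X:\ \|z(t)-S\|\le r\text{ for all }t\ge T-1\}.
\]
This set is closed. For two of its elements, $d(T)$ cannot lie in the nonempty open cone
\[
\mathcal K=\{d:\|d\|_Y<A\|\Pi d\|_Y\}.
\]
Otherwise, iterating Lemma \ref{cone} would make $d$ unbounded.

Suppose that $W(S,T)$ has nonempty interior, and choose a smooth datum $z_0$ in this interior. Its solution $(u,v)$ is smooth and positive, so the system is uniformly parabolic on $[0,T]$. For $\Phi,\psi\in C_c^\infty(0,L)$, consider the data $z_0+s(\Phi',\psi)$. As $s\to0$, the quotients $d(T)/s$ converge in $Y$ to the value at time $T$ of the solution of \eqref{lin} with $(a,b)=(u,\chi v_x)$ and datum $(\Phi,\psi)$.

These values form a dense subspace of $Y$. To see this, take a functional that annihilates them, and use it as terminal datum for the adjoint system
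\[
-\phi_t=(u\phi_x)_x+\chi(v_x\phi)_x-\xi_x,\qquad -\xi_t=\xi_{xx}-\xi+\chi(u\phi)_x,\qquad \phi=\xi_x=0\text{ at }x=0,L .
\]
The solution is smooth for $t<T$, and by duality it vanishes at $t=0$. The principal part is self-adjoint, uniformly elliptic and $C^1$ in time. The remaining terms are bounded from $H^1$ to $L^2$. For such systems, a solution that vanishes at one time vanishes identically \cite{LM}. So the functional is zero.

We can therefore choose $(\Phi,\psi)$ so that $d(T)\in\mathcal K$ for small $s\ne0$. This is a contradiction, so $W(S,T)$ is nowhere dense.

The steady states that are strictly positive or have an interior bump are covered by countably many open balls with centers $S_j$ and radii $r(S_j)$. A datum whose solution converges to such a state belongs to some $W(S_j,T)$. These data form a meagre set, and Theorem \ref{T2} completes the proof.
\end{proof}

\begin{corollary}\label{cor}
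Let $\chi_1<\chi<\chi_2$. The basins of $z^+$ and $z^-$ are open, and their union is dense in $X$. Its complement is the basin of $\bar z$. This complement contains all data symmetric about $L/2$, and it also contains nonsymmetric data. All solutions converge exponentially.
\end{corollary}

\begin{proof}
The only steady states are $\bar z$ and $z^\pm$, and none has a critical bump. Theorems \ref{T2}--\ref{T4} give the rate, the openness and the density. By uniqueness, symmetric data have a symmetric limit, which must be $\bar z$.

Choose $\zeta\in X$ whose odd part about $L/2$ is not a multiple of the odd part of $z^+$. The polygonal path from $z^+$ through $\zeta$ to $z^-$ contains no symmetric datum. It cannot be covered by two disjoint open basins, so it meets the basin of $\bar z$.
\end{proof}

\begin{remark}\label{open}
Two questions remain open, both concerning critical bumps. First, Theorem \ref{T2} gives no rate when the limit has a critical bump. Second, for $\chi\ge\chi_2$, the limits allowed by Theorem \ref{T4} include the two endpoints of $\Sigma_2^+$ (one point if $\chi=\chi_2$). These are unstable by Theorem \ref{T3}, but we have not proved that their basins are meagre. This is the only step missing from the statement that an open dense set of data converges to a stable steady state for every $\chi$.
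\end{remark}

\end{document}
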